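# Sharp $L^r$ estimates for the exterior derivative on $p$-convex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Liu and Yu proved a Hörmander-type $L^2$ estimate for $du=f$ on $p$-convex Riemannian manifolds. We extend it to $L^r$ for $1<r\le 2$, with constant $r/(2\sqrt{r-1})$. In every dimension and every degree $p\ge2$, this constant is optimal and no such estimate holds for any other exponent. For $p$-convex domains in a Euclidean ball we find the optimal $L^2$ constant, which is given by a Bessel zero. On these domains a uniform estimate holds for $1<r\le2$ and for $r=\infty$. When $2\le p<n$ it fails for all $2<r<\infty$, even without weights.

## 1. Introduction

Let $M$ be an oriented Riemannian $n$-manifold without boundary, not necessarily complete, and let $1\le p\le n$. For $\psi\in C^2(M)$, define an endomorphism of $p$-forms in an orthonormal frame by
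$$F_\psi=\sum_{i,j}(\nabla^2\psi)_{ij}\,\omega^i\wedge e_j\lrcorner .$$
Its eigenvalues are the sums of $p$ eigenvalues of $\nabla^2\psi$, and
$$\langle F_{\chi\circ\psi}g,g\rangle=\chi'(\psi)\langle F_\psi g,g\rangle+\chi''(\psi)|\nabla\psi\lrcorner g|^2. \tag{1}$$
Following Harvey and Lawson [HL], $\psi$ is *$p$-plurisubharmonic* ($p$-psh) if $F_\psi\ge0$, and $M$ is *$p$-convex* if it has a smooth $p$-psh exhaustion function.

The Weitzenböck operator $W$ on $p$-forms is defined by $d\delta+\delta d=\nabla^*\nabla+W$. Pointwise norms of forms are Euclidean, and $\|\cdot\|_{r,\varphi}$ is the norm of $L^r(e^{-\varphi}dV)$. Throughout, $s$ is the exponent conjugate to $r$.

We say that $(M,\varphi)$ **satisfies $E_r(C)$** if for every closed $p$-form $f\in L^r(e^{-\varphi}dV)$ there is a $(p-1)$-form $u$ with
$$du=f \text{ in the sense of distributions},\qquad \|u\|_{r,\varphi}\le C\|f\|_{r,\varphi}.$$

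### Known results

If $M$ is $p$-convex and $W+F_\varphi\ge0$, then a closed $p$-form $f$ has a primitive $u$ with
$$\int_M|u|^2e^{-\varphi}\le\int_M\langle (W+F_\varphi)^{-1}f,f\rangle e^{-\varphi}, \tag{2}$$
provided the right side is finite. This is the main estimate of Ji, Liu and Yu [JLY, Theorems 3.1 and 7.1], who state it for $p$-psh $\varphi$ with a scalar lower bound in place of $W$. The form (2), and its extension to flat bundles, is due to Huang, Jiang and Qin [HJQ, Theorem 1.1]. On strictly $p$-convex domains they also gain a factor that depends on the domain and the weight [HJQ, Theorem 1.2].

For a $p$-convex domain in $\mathbb R^n$ of diameter $D$ and a $p$-psh weight, [JLY, Corollary 4.2] gives $E_2(2D/p)$.

More is known for convex domains without weight:

- Payne and Weinberger [PW] proved the optimal estimate $E_2(D/\pi)$ for $p=1$.
- Guerini and Savo [GS] showed that the constant for $p=1$ also works in higher degrees.
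- Savo [Sa] determined the $L^2$ constant up to dimensional factors.
- Chaumont-Frelet, Licht and Vohralík [CLV] gave $L^r$ constants that depend on the dimension and the eccentricity.

On complete manifolds, $L^r$ bounds for forms have been obtained through Riesz transforms, under further curvature hypotheses; see [Li, CTW]. I know of no earlier $L^r$ version of (2) on $p$-convex manifolds for $p\ge2$.

### New results

For $1<r\le 2$ put
$$c_r=\frac{r}{2\sqrt{r-1}}=\frac{s}{2\sqrt{s-1}}=\frac{\sqrt{rs}}2 .$$

**Theorem 1.** *Let $M$ be $p$-convex, $1<r\le2$ and $0<\theta\le1$. Let $\varphi,J\in C^2(M)$ with $J>0$. Let $A$ be a continuous field of symmetric endomorphisms of $p$-forms such that*
$$0\le A\le \theta\,(W+F_\varphi)-4\theta(1-\theta)(r-1)\,\frac{F_J}{J}. \tag{3}$$
*If $r<2$, assume also that $A\ge\lambda$ for a positive continuous function $\lambda$. Then every closed $p$-form $f=A^{1/s}h$ with $h\in L^r(e^{-\varphi}dV)$ has a primitive $u$ with*
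$$\int_M\lambda^{1-r/2}|u|^re^{-\varphi}\le c_r^{\,r}\int_M|h|^re^{-\varphi}. \tag{4}$$
*For $r=2$ the factor $\lambda^{1-r/2}$ is read as $1$.*

The case $r=2$, $\theta=1$ is exactly (2). Taking $A=\lambda=\kappa$ constant gives:
$$\text{if the right side of (3) is}\ \ge\kappa>0,\ \text{then }(M,\varphi)\text{ satisfies }E_r(c_r/\sqrt\kappa). \tag{5}$$
No convexity or curvature assumption is made in degree $p-1$.

**Theorem 2.** *Fix $2\le p\le n$ and $1\le r\le\infty$. Let $C(n,p,r)$ be the infimum of the constants $C$ such that $E_r(C)$ holds for all $p$-convex $n$-manifolds and all $p$-psh weights with $W+F_\varphi\ge1$. Then*
$$C(n,p,r)=\begin{cases}c_r,&1<r\le2,\\ \infty,&r=1\text{ or }r>2.\end{cases}$$

Now let $K(n,p,r)$ be the infimum of the constants $K$ such that $E_r(KR)$ holds for every $p$-convex open subset of a ball $B_R\subset\mathbb R^n$ and every $p$-psh weight on it. Define $K_0(n,p,r)\le K(n,p,r)$ in the same way, with $\varphi=0$ only.

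Let $j_p$ be the first positive zero of the Bessel function of order $p/2-1$. Thus $j_p^2$ is the first Dirichlet eigenvalue of the unit ball of $\mathbb R^p$.

**Theorem 3.** *Let $1\le p\le n$.*

*(a) $K(n,p,2)=K_0(n,p,2)=1/j_p$.*

*(b) For $1<r\le2$,*
$$K(n,p,r)\le\min\Big\{\frac{s}{2j_p},\ \frac12\sqrt{\frac{es}{p}}\Big\}.$$
*For each such $r$, both $K$ and $K_0$ equal $(1+o(1))\,s/p$ as $p\to\infty$, uniformly in $n\ge p$.*

*(c) If $2<r<\infty$ and $p\ge2$, then $K(n,p,r)=\infty$. If moreover $p<n$, then $K_0(n,p,r)=\infty$.*

*(d) $K(n,p,\infty)=K_0(n,p,\infty)=1/p$.*

We have $j_p\ge p/2$, because $p\int w^2=-2\int w\,x\cdot\nabla w$ for test functions on the unit ball. By Jung's theorem, a domain of diameter $D$ lies in a ball of radius $D\sqrt{n/(2n+2)}$. So (a) always improves the constant $2D/p$ of [JLY] by a factor greater than $\sqrt2$.

For $p\ge2$ it also improves on $D/\pi$, without requiring convexity. For example, on a smooth mean-convex domain in $\mathbb R^3$, the first positive Maxwell eigenvalue (the case $p=2$) is at least $j_2^2/R^2$, where $R$ is the circumradius. This exceeds $15.4/D^2$.

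**Methods and scope.** The proof of Theorem 1 tests the Bochner identity against $|g|^{s-2}g$, a multiplier familiar from Littlewood–Paley theory. It then changes the weight in the manner of Donnelly–Fefferman, Berndtsson and Błocki; see [JLY, §§4–6]. The function $J$ plays the role of Barta's test function, and Theorem 3(a) is an analogue of the Cheng–Li–Yau bound for minimal submanifolds [CLY].

The threshold $r=2$ and the perforated domains in (c) were suggested by the work of Fornæss–Sibony [FS] and Berndtsson [Be] on $\bar\partial$. Part (d) is a dual form of the classical linear isoperimetric inequality for minimal varieties and is included for contrast with (c).

I do not settle the Euclidean case $r=1$, and I do not claim that the bounds in terms of $D$ are optimal.

## 2. Proof of Theorem 1

Let $\rho$ be a smooth $p$-psh exhaustion of $M$ and let $\Omega=\{\rho<c\}$, where $c$ is a regular value. Until Step 5, all integrals are over $\Omega$. For $\Phi\in C^2(\overline\Omega)$, the formal adjoint of $d$ in $L^2(e^{-\Phi})$ is $\delta_\Phi=\delta+\nabla\Phi\lrcorner$. Set
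$$\mathcal H=\{g\in H^1(\Omega;\Lambda^p):\ \nabla\rho\lrcorner g=0\text{ on }\partial\Omega\}.$$

We use three standard facts.

**(i)** For every such weight, $\mathcal H=\operatorname{Dom}d\cap\operatorname{Dom}d^*_\Phi$, where $d$ is the maximal operator on $L^2$. Smooth forms in $\mathcal H$ are dense in the $H^1$ norm. This is the Friedrichs–Gaffney theorem; see [Sc].

**(ii)** For $g,g'\in\mathcal H$,
$$\begin{aligned}\int\big(\langle dg,dg'\rangle+\langle\delta_\Phi g,\delta_\Phi g'\rangle\big)e^{-\Phi}
={}&\int\big(\langle\nabla g,\nabla g'\rangle+\langle(W+F_\Phi)g,g'\rangle\big)e^{-\Phi}\\&+\int_{\partial\Omega}\langle F_\rho g,g'\rangle\frac{e^{-\Phi}}{|\nabla\rho|}.\end{aligned}$$
For smooth data and $g=g'$ this is [JLY, Lemma 7.3]. The general case follows by polarization and approximation.

**(iii)** A closed form in $L^r_{\rm loc}(M)$ is a limit in $L^r(\Omega)$ of forms that are smooth and closed near $\overline\Omega$. This is de Rham regularization; see [GT].

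Put
$$\beta=4(1-\theta)(r-1),\qquad \psi=-\beta\log J,\qquad \Phi=\varphi+\psi,\qquad \Psi=\varphi+\frac\psi s=\frac\varphi r+\frac\Phi s .$$
In Steps 1–3, $g\in\mathcal H$ is closed and $v=\delta_\Psi g$.

**Step 1: a nonlinear test form.** For $0<\varepsilon<T$ let
$$\tau=\big(\min\{\max\{|g|,\varepsilon\},T\}\big)^{s-2},\qquad q=\mathbf 1_{\{\varepsilon<|g|<T\}}\,\big|\nabla|g|\big|.$$
The fibrewise map $g\mapsto\tau g$ is Lipschitz, so $\tau g\in\mathcal H$. Recall that $s\ge2$. The chain rule and Kato's inequality give
$$\langle\nabla g,\nabla(\tau g)\rangle=\tau|\nabla g|^2+(s-2)\tau q^2\ge(s-1)\tau q^2 .$$
Since $\delta_\Phi(\tau g)=\tau\delta_\Phi g-\nabla\tau\lrcorner g$, we also have
$$\langle\delta_\Phi g,\delta_\Phi(\tau g)\rangle\le\tau|\delta_\Phi g|^2+(s-2)\tau q\,|\delta_\Phi g| .$$

Apply (ii) with $g'=\tau g$. The term containing $dg$ vanishes, and the boundary term is nonnegative. For all real $X$ and $q$,
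$$X^2+(s-2)qX-(s-1)q^2\le\Big(1+\frac{(s-2)^2}{4(s-1)}\Big)X^2=c_r^2X^2 .$$
Therefore
$$\int\tau\langle(W+F_\Phi)g,g\rangle e^{-\Phi}\le c_r^2\int\tau|\delta_\Phi g|^2e^{-\Phi}. \tag{6}$$

**Step 2: change of weight.** We claim that
$$\int\tau\langle Ag,g\rangle e^{-\Phi}\le c_r^2\int\tau|v|^2e^{-\Phi}. \tag{7}$$
If $\theta=1$, then $\psi=0$, and (7) follows at once from (6) and (3).

Let $\theta<1$. We have $\delta_\Phi g=v+r^{-1}\nabla\psi\lrcorner g$ and $c_r^2/(r^2(1-\theta))=1/\beta$. Hence
$$c_r^2|\delta_\Phi g|^2\le\frac{c_r^2}{\theta}|v|^2+\frac1\beta|\nabla\psi\lrcorner g|^2 .$$
On the other hand, (1) gives
$$\langle F_\psi g,g\rangle=-\frac\beta J\langle F_Jg,g\rangle+\frac1\beta|\nabla\psi\lrcorner g|^2 .$$
When we insert both formulas in (6), the terms $|\nabla\psi\lrcorner g|^2$ cancel. Multiplying by $\theta$ and using (3) gives (7).

**Step 3: the dual estimate.** Suppose that $I=\int\lambda^{1-s/2}|v|^se^{-\Phi}$ is finite. We claim that $g\in L^s(\Omega)$ and
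$$\int|A^{1/s}g|^se^{-\Phi}\le\int|g|^{s-2}\langle Ag,g\rangle e^{-\Phi}\le c_r^{\,s}I. \tag{8}$$
For $s=2$ this is (7), so let $s>2$. The first inequality holds pointwise, because Jensen's inequality gives $\langle A^{2/s}\xi,\xi\rangle\le\langle A\xi,\xi\rangle^{2/s}$ for unit vectors $\xi$.

For the second, put $g_T=\min\{|g|,T\}$ and
$$Q_T=\int g_T^{s-2}\langle Ag,g\rangle e^{-\Phi}<\infty.$$
Let $\varepsilon\to0$ in (7), and use Hölder's inequality and $A\ge\lambda$:
$$Q_T\le c_r^2\int g_T^{s-2}|v|^2e^{-\Phi}\le c_r^2\Big(\int\lambda g_T^se^{-\Phi}\Big)^{1-2/s}I^{2/s}\le c_r^2\,Q_T^{1-2/s}I^{2/s}.$$
So $Q_T\le c_r^sI$, and (8) follows as $T\to\infty$. Since $\lambda$ has a positive minimum on $\overline\Omega$, we also get $g\in L^s(\Omega)$.

**Step 4: duality.** Let $\gamma\in C_c^2(\Omega;\Lambda^p)$, and let $g$ be its orthogonal projection onto $\ker d$ in $L^2(\Omega,e^{-\Psi})$. Then $\gamma-g$ is orthogonal to the range of $d$, so it lies in $\ker d_\Psi^*$. By (i), $g\in\mathcal H$, and $\delta_\Psi g=\delta_\Psi\gamma$ is bounded. Thus Step 3 applies to $g$.

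The form $\gamma-g$ lies in $L^s(\Omega)$ and is orthogonal to all closed forms that are smooth on $\overline\Omega$. By (iii), $\int\langle f,\gamma-g\rangle e^{-\Psi}=0$. Hölder's inequality and (8) now give
$$\begin{aligned}\Big|\int\langle f,\gamma\rangle e^{-\Psi}\Big|&=\Big|\int\langle h,A^{1/s}g\rangle e^{-\varphi/r}e^{-\Phi/s}\Big|\\&\le c_r\|h\|_{r,\varphi}\Big(\int\lambda^{1-s/2}|\delta_\Psi\gamma|^se^{-\Phi}\Big)^{1/s}.\end{aligned}$$

Under the pairing $\int\langle\cdot,\cdot\rangle e^{-\Psi}$, the dual of $L^s(\lambda^{1-s/2}e^{-\Phi})$ is $L^r(\lambda^{1-r/2}e^{-\varphi})$. By the Hahn–Banach theorem there is a form $u_\Omega$ in the latter space, of norm at most $c_r\|h\|_{r,\varphi}$, such that
$$\int\langle u_\Omega,\delta_\Psi\gamma\rangle e^{-\Psi}=\int\langle f,\gamma\rangle e^{-\Psi}\quad\text{for all }\gamma .$$
This says that $du_\Omega=f$ in $\Omega$.

**Step 5: exhaustion.** Let $c\to\infty$ through regular values, and extend each $u_\Omega$ by zero. A subsequence converges weakly in the reflexive space $L^r(M,\lambda^{1-r/2}e^{-\varphi})$. The limit satisfies $du=f$ and (4). ∎

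## 3. The upper bounds in Theorem 3

Let $\Omega\subset B_R=\{|x|<R\}$ be $p$-convex and let $\varphi$ be $p$-psh. Here $W=0$.

### 3.1 The Bessel bound

Put $\mu=j_p^2/R^2$. Let $Z$ be the even entire solution of
$$Z''+\frac{p-1}{t}Z'+\mu Z=0,\qquad Z(0)=1.$$
It is positive on $[0,R)$. The identity
$$t^{p-1}Z'(t)=-\mu\int_0^ty^{p-1}Z(y)\,dy$$
shows first that $Z$ decreases on this interval, and then that $pZ'(t)/t\le-\mu Z(t)$.

Let $J(x)=Z(|x|)$. At $|x|=t$, the Hessian of $J$ has the eigenvalue $Z''$ once and $Z'/t$ with multiplicity $n-1$. Each eigenvalue of $F_J$ is therefore either
$$Z''+(p-1)Z'/t=-\mu Z\qquad\text{or}\qquad pZ'/t\le-\mu Z.$$
Hence $-F_J/J\ge\mu$ on $B_R$. With $\theta=1/2$, the right side of (3) is at least $(r-1)\mu$. By (5), $E_r$ holds with constant
$$\frac{c_r}{\sqrt{(r-1)\mu}}=\frac{sR}{2j_p}.$$
For $r=2$ this is $R/j_p$.

### 3.2 The bound of order $\sqrt s$

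Apply (5) with $\theta=1$ to the weight $\varphi+r|x|^2/(2R^2)$, for which we may take $\kappa=rp/R^2$. Returning to the weight $\varphi$ costs a factor of at most $e^{1/2}$. So $E_r$ holds with constant
$$\frac{\sqrt e\,c_rR}{\sqrt{rp}}=\frac R2\sqrt{\frac{es}p}.$$

### 3.3 The case $r=\infty$

The weight plays no role in this case. Let $f$ be closed and bounded. By the Hahn–Banach theorem, it suffices to prove
$$\Big|\int\langle f,\gamma\rangle\Big|\le\frac Rp\,\|f\|_\infty\|\delta\gamma\|_1\qquad\text{for }\gamma\in C_c^\infty(\Omega;\Lambda^p). \tag{9}$$

Adding $|x|^2$ to a $p$-psh exhaustion gives an exhaustion $\rho$ with $F_\rho>0$. Choose $c$ with $\operatorname{supp}\gamma\subset\{\rho<c\}$. Regard $\gamma$ as a $p$-current; its boundary is $\delta\gamma$.

Consider the $\Lambda^p$-valued measures $T=\xi\,|T|$, with $|\xi|=1$, that are supported in $\{\rho\le c+1\}$ and satisfy $\partial T=\delta\gamma$. By weak-* compactness one of them minimizes the total variation $\mathbf M(T)$. Fix such a $T$.

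Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,c]$ and $\chi'>0$ on $(c,\infty)$. The forward flow $\Theta_t$ of $-\nabla(\chi\circ\rho)$ maps $\{\rho\le c+1\}$ into itself and fixes $\{\rho\le c\}$ pointwise. So $(\Theta_t)_\#T$ is a competitor, and
$$0\le\frac d{dt}\Big|_{t=0^+}\int|\Lambda^p(D\Theta_t)\xi|\,d|T|=-\int\langle F_{\chi\circ\rho}\xi,\xi\rangle\,d|T|.$$
By (1), this forces $\operatorname{supp}T\subset\{\rho\le c\}$.

Next let $T_t$ be the image of $T$ under $x\mapsto(1-t)x$, and define
$$S_t(\alpha)=\int_{1-t}^1y^{p-1}\int\langle\alpha(yx),x^\flat\wedge\delta\gamma(x)\rangle\,dx\,dy .$$
The homotopy formula gives $\partial S_t=\partial T-\partial T_t$. For small $t>0$, the current $T_t+S_t$ is supported in $\{\rho\le c+1\}$, so it is a competitor. Thus
$$\mathbf M(T)\le(1-t)^p\,\mathbf M(T)+tR\|\delta\gamma\|_1 .$$
Letting $t\to0$ gives $\mathbf M(T)\le (R/p)\|\delta\gamma\|_1$.

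For small $\varepsilon$, the mollification $f_\varepsilon$ is smooth and closed on the $p$-convex set $\{\rho<c+2\}$. The $p$-th de Rham cohomology of a $p$-convex open subset of $\mathbb R^n$ vanishes [JLY, Corollary 5.1], so $f_\varepsilon$ is exact there. Hence
$$\Big|\int\langle f_\varepsilon,\gamma\rangle\Big|=|T(f_\varepsilon)|\le\|f\|_\infty\mathbf M(T).$$
Letting $\varepsilon\to0$ proves (9).

## 4. The lower bounds in Theorem 3(a), (b), (d)

All our lower bounds come from one lemma. Put $k=n-p$. Let $N$ be an oriented Riemannian $p$-manifold, let $a>0$ be a smooth function on $N$, and let $Y\subset\mathbb R^k$ be open (a point if $k=0$). Set
$$P(x,y)=(x,a(x)y),\qquad M=P(N\times Y)\subset N\times\mathbb R^k .$$
Suppose that $P$ pulls $e^{-\varphi}dV_M$ back to $m(x)\,dV_N(x)\,d\nu(y)$, where $m>0$ is continuous and $\nu$ is a finite measure.

**Lemma 4.** *Let $1\le r\le\infty$, and suppose that $(M,\varphi)$ satisfies $E_r(C)$. Let $w\in C_c^\infty(N)$, and suppose that $|y|\,|\nabla a(x)|\le\eta$ on $\operatorname{supp}w\times Y$. Then*
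$$\|m^{-1/r}w\|_{L^s(N)}\le(1+\eta)\,C\,\|m^{-1/r}\nabla w\|_{L^s(N)} .$$

*Proof.* Rescaling $m$ and $\nu$, we may assume that $\nu(Y)=1$. For $\zeta\in C_c^\infty(N)$, let $f$ be the pullback of $\zeta\,dV_N$ to $M$. It is closed, and $\|f\|_{r,\varphi}=\|m^{1/r}\zeta\|_r$. Let $u$ be a primitive given by $E_r(C)$, and write $P_y=P(\cdot,y)$.

Test the equation $d(P^*u)=\zeta\,dV_N$ against the forms $w(x)\chi(y)\,dy_1\wedge\dots\wedge dy_k$ with $\chi\in C_c^\infty(Y)$. For almost every $y$ this gives
$$\int_Nw\zeta\,dV_N=-\int_Ndw\wedge P_y^*u .$$
The singular values of $DP_y$ are $1,\dots,1,(1+|y|^2|\nabla a|^2)^{1/2}$. So $|P_y^*u|\le(1+\eta)\,|u|\circ P_y$ on $\operatorname{supp}w$, and
$$\Big|\int_Nw\zeta\Big|\le(1+\eta)\,\|m^{-1/r}\nabla w\|_s\,\big\|m^{1/r}\,|u|\circ P_y\big\|_r .$$
The $L^r(\nu)$ norm of the last factor is $\|u\|_{r,\varphi}\le C\|m^{1/r}\zeta\|_r$. Taking the supremum over $\zeta$ proves the lemma. ∎

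Apply the lemma with $a=m=1$ to the convex sets $B^p_{1-\varepsilon}\times B^k_\varepsilon\subset B_1$, and let $\varepsilon\to0$. We obtain
$$K_0(n,p,r)\ge\sup_{0\ne w\in C_c^\infty(B_1^p)}\frac{\|w\|_s}{\|\nabla w\|_s}.$$

For $s=2$ the supremum is $1/j_p$. For $s=1$ it is at least $1/p$, as one sees by approximating the indicator function of the ball. With Section 3, this proves (a) and (d).

For (b), fix $0\ne\chi\in C_c^\infty(0,1)$ and take
$$w(x)=|x|^{-(p-1)/s}\chi\big(\sqrt p\,(1-|x|)\big).$$
In polar coordinates,
$$\frac{\|\nabla w\|_s}{\|w\|_s}\le\frac{p-1}{s(1-p^{-1/2})}+\sqrt p\,\frac{\|\chi'\|_s}{\|\chi\|_s}=(1+o(1))\frac ps .$$
Since $K\le s/(2j_p)\le s/p$, this completes the proof of (b).

## 5. Proof of Theorem 3(c)

Let $p\ge2$ and $2<r<\infty$, so that $1<s<2$. The idea is that any positive function can be approximated by functions that are superharmonic off thin holes of codimension two. For $s<2$, these holes are invisible to $W^{1,s}$.

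Suppose, for a contradiction, that $E_r(C)$ holds on all $p$-convex open subsets of $B_1$. If $p<n$ we assume this only for $\varphi=0$. If $p=n$ we assume it for all $p$-psh weights.

**Step 1: perforated bases.** Let $U=B^p_{1/2}$ and $V=B^p_{1/4}$. Let $\sigma\in C^\infty(\mathbb R^p)$ be any function that is positive on $\overline V$ and vanishes on $\partial U$. Choose $L>\max\{0,\max_{\overline U}\Delta\sigma\}$.

Let $G\le0$ be a Green function of the torus $\mathbb R^2/\mathbb Z^2$, lifted to $\mathbb R^2$ and normalized so that
$$\Delta G=-1\ \text{ off }\mathbb Z^2,\qquad G(z)=\frac1{2\pi}\log\operatorname{dist}(z,\mathbb Z^2)+O(1).$$
Write $x'=(x_1,x_2)$. For integers $\ell\ge2$ set
$$\sigma_\ell(x)=\sigma(x)+L\ell^{-2}G(\ell x'),\qquad N_\ell=\{x\in U:\sigma_\ell(x)>0\}.$$
The function $\sigma_\ell$ is nonpositive on $\partial U$ and tends to $-\infty$ at its singular set. It is therefore smooth near $\overline{N_\ell}$ and vanishes on $\partial N_\ell$. Also $\Delta\sigma_\ell=\Delta\sigma-L<0$ on $\overline{N_\ell}$.

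**Step 2: $p$-convex domains over $N_\ell$.** We claim that for some $\alpha=\alpha(n,p,r)>0$,
$$\|\sigma_\ell^{-\alpha}w\|_s\le C\|\sigma_\ell^{-\alpha}\nabla w\|_s\qquad\text{for all }w\in C_c^\infty(N_\ell). \tag{10}$$

If $p=n$, then $\varphi=-\log\sigma_\ell$ is a $p$-psh exhaustion of $N_\ell$, by (1). Use it also as the weight. Lemma 4 with $m=\sigma_\ell$ gives (10) with $\alpha=1/r$.

If $k=n-p\ge1$, put
$$\rho(x,y)=\varepsilon^{-2}|y|^2-\sigma_\ell(x),\qquad \Omega_\varepsilon=\{(x,y)\in N_\ell\times\mathbb R^k:\rho<0\}.$$
For small $\varepsilon$ we have $\Omega_\varepsilon\subset B_1$, and $2\varepsilon^{-2}$ exceeds every eigenvalue of $-\nabla^2\sigma_\ell$ on $\overline{N_\ell}$. The sum of the $p$ smallest eigenvalues of $\nabla^2\rho$ is then $-\Delta\sigma_\ell>0$. So $-\log(-\rho)$ is a $p$-psh exhaustion of $\Omega_\varepsilon$.

Apply Lemma 4 with $\varphi=0$, $Y=B_1^k$, $a=\varepsilon\sqrt{\sigma_\ell}$ and $m=\sigma_\ell^{k/2}$. For fixed $w$ we may take $\eta=O(\varepsilon)$. Letting $\varepsilon\to0$ gives (10) with $\alpha=k/(2r)$.

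**Step 3: removing the holes.** Let $\chi:[0,\infty)\to[0,1]$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put
$$\chi_\ell(x)=\chi\big(e^\ell\operatorname{dist}(\ell x',\mathbb Z^2)\big).$$
On $\operatorname{supp}\chi_\ell$ we have $|\sigma_\ell-\sigma|=O(1/\ell)$. The set $V\cap\{\chi_\ell\ne1\}$ has measure $O(e^{-2\ell})$, and $|\nabla\chi_\ell|=O(\ell e^\ell)$. Since $s<2$,
$$\int_V|\nabla\chi_\ell|^s=O\big(\ell^se^{(s-2)\ell}\big)\longrightarrow0 .$$

Let $w\in C_c^\infty(V)$. For large $\ell$ we have $\chi_\ell w\in C_c^\infty(N_\ell)$. Insert this function in (10) and let $\ell\to\infty$:
$$\|\sigma^{-\alpha}w\|_s\le C\|\sigma^{-\alpha}\nabla w\|_s .$$

The constant $C$ does not depend on $\sigma$. Fix $w$ with $w=1$ on $B^p_{1/8}$. Choose $\sigma$ equal to $1$ on $\operatorname{supp}\nabla w$ and to a constant $t>0$ on $B^p_{1/16}$. As $t\to0$, the left side tends to infinity while the right side stays fixed. This contradiction proves (c) and completes the proof of Theorem 3. ∎

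## 6. Proof of Theorem 2

For $1<r\le2$, statement (5) with $\theta=1$ gives $C(n,p,r)\le c_r$.

For $2<r<\infty$, consider a $p$-psh weight on a $p$-convex subset of $B_1$. Adding $|x|^2/(2p)$ to it achieves $F_\varphi\ge1$ and changes the norms by a bounded factor. So Theorem 3(c) gives $C(n,p,r)=\infty$.

To finish, we prove that for all $r\in[1,\infty]$ and all $b>0$,
$$C(n,p,r)\ge\frac1\omega,\qquad\text{where }\ \omega=\frac bs+\frac1{rb}. \tag{11}$$
For $1<r\le2$, the choice $b=\sqrt{s/r}$ then gives $C(n,p,r)\ge\sqrt{rs}/2=c_r$. Letting $b\to\infty$ gives $C(n,p,1)=\infty$, and letting $b\to0$ gives $C(n,p,\infty)=\infty$.

Put $\beta=b/(p-1)$. Let $N=\mathbb R\times\mathbb R^{p-1}$ carry the hyperbolic metric $g_N=dt^2+e^{2\beta t}|dz|^2$. Then
$$dV_N=e^{bt}\,dt\,dz,\qquad \nabla^2t=\beta(g_N-dt^2)\ge0,\qquad \Delta t=b.$$
Take $M=N\times\mathbb R^k$ and $\varphi=t/b+L|y|^2$, where $2L\ge1+p^2\beta^2$. The function $\varphi$ is convex. The manifold $M$ is Cartan–Hadamard, so the squared distance from a point is a smooth convex exhaustion.

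Both $W$ and $F_\varphi$ preserve each summand $\Lambda^qT^*N\otimes\Lambda^{p-q}\mathbb R^k$, and on it $W=-q(p-q)\beta^2$. If $q=p$, then $W=0$ and $F_\varphi=\Delta t/b=1$. If $q<p$, then $F_\varphi\ge2L$. Hence $W+F_\varphi\ge1$.

Suppose that $(M,\varphi)$ satisfies $E_r(C)$. Lemma 4, with $a=1$, $\eta=0$, $m=e^{-t/b}$ and $d\nu=e^{-L|y|^2}dy$, gives
$$\|e^{\omega t}w\|_{L^s(dt\,dz)}\le C\,\big\|e^{\omega t}|\nabla w|\big\|_{L^s(dt\,dz)} .$$
Take $w=e^{-\omega t}\chi_1(t/T)\chi_2(z/S)$, where $\chi_1,\chi_2$ are fixed nonzero test functions. Then
$$e^{\omega t}|\nabla w|\le\omega|\chi_1\chi_2|+T^{-1}|\chi_1'\chi_2|+S^{-1}e^{-\beta t}|\chi_1\nabla\chi_2| .$$
Divide the norm inequality by its left side, and let first $S\to\infty$ and then $T\to\infty$. We obtain $1\le C\omega$, which proves (11). ∎

## References

[Be] B. Berndtsson, *Weighted estimates for $\bar\partial$ in domains in $\mathbb C$*, Duke Math. J. 66 (1992).

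[CLV] T. Chaumont-Frelet, M. W. Licht, M. Vohralík, *Computable Poincaré–Friedrichs constants for the $L^p$ de Rham complex over convex domains and domains with shellable triangulations*, arXiv:2508.06741.

[CLY] S.-Y. Cheng, P. Li, S.-T. Yau, *Heat equations on minimal submanifolds and their applications*, Amer. J. Math. 106 (1984).

[CTW] L.-J. Cheng, A. Thalmaier, F.-Y. Wang, *Covariant Riesz transform on differential forms for $1<p\le2$*, arXiv:2212.10023.

[FS] J. E. Fornæss, N. Sibony, *On $L^p$ estimates for $\bar\partial$*, Proc. Sympos. Pure Math. 52, Part 3 (1991).

[GS] P. Guerini, A. Savo, *Eigenvalue and gap estimates for the Laplacian acting on $p$-forms*, Trans. Amer. Math. Soc. 356 (2004).

[GT] V. Gol'dshtein, M. Troyanov, *Sobolev inequalities for differential forms and $L_{q,p}$-cohomology*, J. Geom. Anal. 16 (2006).

[HJQ] G. Huang, W. Jiang, X. Qin, *$L^2$-estimates on flat vector bundles and Prékopa's theorem*, arXiv:2501.05699.

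[HL] F. R. Harvey, H. B. Lawson, *$p$-convexity, $p$-plurisubharmonicity and the Levi problem*, Indiana Univ. Math. J. 62 (2013).

[JLY] Q. Ji, X. Liu, G. Yu, *$L^2$-estimates on $p$-convex Riemannian manifolds*, Adv. Math. 253 (2014); arXiv:1305.3370. Numbering follows the arXiv version.

[Li] X.-D. Li, *Riesz transforms on forms and $L^p$-Hodge decomposition on complete Riemannian manifolds*, Rev. Mat. Iberoam. 26 (2010), 481–528.

[PW] L. E. Payne, H. F. Weinberger, *An optimal Poincaré inequality for convex domains*, Arch. Rational Mech. Anal. 5 (1960).

[Sa] A. Savo, *Hodge–Laplace eigenvalues of convex bodies*, Trans. Amer. Math. Soc. 363 (2011).

[Sc] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Math. 1607, Springer, 1995.
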